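\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{times}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\df}{\textbf}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\newcommand{\MLCM}{\textsc{MLCM}}
\newcommand{\MLCMP}{\mbox{\textsc{MLCM-P}}}
\newcommand{\MLCMPA}{\mbox{\textsc{MLCM-PA}}}
\newcommand{\PrMLCM}{\textsc{Proper}-\MLCM}
\newcommand{\PrMLCMP}{\textsc{Proper}-\MLCMP}
\newcommand{\UnCut}{\textsc{Min-UnCut}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tL}{\textsf{L}}
\newcommand{\tR}{\textsf{R}}

\begin{document}

\title{Metro-Line Crossing Minimization:\\ Tight Bounds on Approximability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Bounds for Metro-Line Crossing Minimization}
\institute{}
\maketitle

\begin{abstract}
When several paths are drawn side by side along the edges of an embedded graph,
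their order on the edges determines how often they cross. The \emph{metro-line
crossing minimization} problem (\MLCM{}) asks for the best orders for a given
set $L$ of paths. Fink and Pupyrev proved that \MLCM{} is NP-hard and asked
whether it can be approximated. For the variant \MLCMP{}, where paths have to
end in outermost position, they obtained the ratio $O(\sqrt{\log |L|})$.

We settle the approximability of \MLCM{}: (i)~For every $\varepsilon>0$, it is
NP-hard to approximate within $|L|^{1-\varepsilon}$, even on trees. If at most
$c$ paths use any edge, it is NP-hard to approximate within $\Omega(c)$.
(ii)~There is a $(c-1)$-approximation algorithm for all graphs, so both bounds
are essentially tight. We also show that \MLCMP{} is as hard to approximate as
\UnCut{}, but polynomial on all graphs if no path contains another.
\end{abstract}

\section{Introduction}
A transit map shows each line as a curve of its own, even where many lines use
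the same track. The designer has to choose the order of the curves along every
track, and each change of this order is a crossing that makes the map harder to
read. Choosing the orders with the fewest crossings is the \emph{metro-line
crossing minimization} problem (\MLCM{})~\cite{benkert}. The same task occurs
when wires are ordered in a circuit~\cite{groeneveld} and when the edges of a
graph are drawn in bundles~\cite{pupyrev}. The problem is NP-hard~\cite{fp}, and
we determine how close to the optimum an efficient algorithm can get.

\paragraph{Problem Definitions.}
We use the model of~\cite{fp}. An instance consists of an embedded graph
$G=(V,E)$, the \df{network}, and a family $L$ of simple paths in $G$, the
\df{lines}. As in the reduction of~\cite{fp}, several lines may follow the same
path. Vertices are \df{stations}, and the two ends of a line are its
\df{terminals}. We write $L_e$ for the set of lines that use the edge $e$ and
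call $\max_e |L_e|$ the \df{multiplicity} of the instance.

An edge $e$ has a \df{port} at each of its two stations. A \df{layout} specifies
a linear order of $L_e$ at both ports of every edge $e$. Once a viewing direction
along $e$ is fixed, we write $l<l'$ if $l$ lies to the left of $l'$. Two lines
\df{cross} on $e$ if the two ports disagree on their order. Crossings must not be
hidden in stations. This means that two lines that reach a station $v$ on the
same edge $e$, and that both continue, obey the following rules.
\begin{enumerate}[label=(r\arabic*),leftmargin=*]
\item If they leave $v$ on different edges, that is, they \df{split} at $v$, then
their order at the port of $e$ at $v$ is the left-to-right order of these edges.
\item If they leave $v$ on the same edge, they keep their order while passing $v$.
\end{enumerate}
Lines that meet in a station without sharing an edge there may have to intersect
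inside it. Such \df{vertex crossings} are the same in all layouts and are not
counted.

A \df{common subpath} of two lines is a maximal path, with at least one edge,
that is contained in both. There may be several for one pair. If the lines split
at an end of it, this end \df{prescribes} their order by~(r1). A common subpath
whose two ends prescribe opposite orders is an \df{unavoidable crossing}. We
denote the number of unavoidable crossings by $U$ and the minimum number of
crossings by $\OPT$. Clearly, $\OPT\ge U$.

\paragraph{Problem variants.}
Our main subject is the problem without further restrictions.

\begin{problem}[\df{\MLCM{}}]
Given $(G,L)$, compute a layout with as few crossings as possible.
\end{problem}

A line that ends between two continuing lines leaves a hole in the drawing. To
rule this out, let a \df{side assignment} label each terminal \emph{left} or
\emph{right}, as seen when traveling along the line towards this terminal. A
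layout \df{respects} the assignment if every port, seen from its edge, lists
first the lines that end there with label left, then the continuing lines, and
then the lines that end there with label right. A layout satisfies the
\df{periphery condition}~\cite{bekos} if it respects some side assignment.

\begin{problem}[\df{\MLCMP{}}]
Given $(G,L)$, compute a layout with as few crossings as possible among those
that satisfy the periphery condition.
\end{problem}

In \MLCMPA{}, the side assignment is part of the input. \PrMLCM{} and \PrMLCMP{}
are the restrictions to instances in which no line is contained in another.

\paragraph{Previous Work.}
Benkert et~al.~\cite{benkert} introduced \MLCM{} and solved it for a single
edge. Bekos et~al.~\cite{bekos} showed that \MLCMP{} is NP-hard on paths.
\MLCMPA{} can be solved in polynomial
time~\cite{groeneveld,asquith,argyriou,noellenburg,pupyrev}. Okamoto
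et~al.~\cite{okamoto} gave exact and fixed-parameter algorithms for \MLCMP{} on
paths, and integer programs have been used for general
networks~\cite{asquith,bast}.

The closest work is that of Fink and Pupyrev~\cite{fp}. They proved that \MLCM{}
is NP-hard on caterpillars and that $U=0$ implies $\OPT=0$. For \MLCMP{} they
gave an $O(\sqrt{\log|L|})$-approximation, based on the algorithm of Agarwal
et~al.~\cite{agarwal}. They also solved \PrMLCMP{} in the case that the lines can
be directed so that they agree on every edge. They closed with three questions:
whether \MLCM{} can be approximated, whether \MLCMP{} has a constant-factor
approximation, and how hard the proper variants are in general. Their hardness
reduction adds a large number of unavoidable crossings and gives no constant gap.
We know of no earlier approximation algorithm or inapproximability result for
\MLCM{}.

Two neighboring problems have been studied as well. If blocks of lines cross at
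unit cost~\cite{fpw}, there is a constant-factor approximation on
trees~\cite{alam}. Fulek and T\'oth~\cite{fulek} proved NP-hardness of crossing
minimization for curves that may turn back along an edge.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
problem & graph class & result & reference\\
\hline\hline
\MLCM{} & caterpillar & NP-hard & \cite{fp}\\
\MLCM{} & tree & ratios $|L|^{1-\varepsilon}$ and $\delta c$ NP-hard & Thm.~\ref{thm:hard}\\
\MLCM{} & plane, bounded degree & ratio $|L|^{1-\varepsilon}$ NP-hard & Thm.~\ref{thm:hard}\\
\MLCM{} & general graph & $(c-1)$-approximation & Thm.~\ref{thm:approx}\\
\hline
\MLCMP{} & general graph & $O(\sqrt{\log|L|})$-approximation & \cite{fp}\\
\MLCMP{} & path & every constant ratio NP-hard & Thm.~\ref{thm:uncut}, \cite{openai}\\
\hline
\PrMLCMP{} & consistent directions & polynomial time & \cite{fp}\\
\PrMLCMP{} & general graph & polynomial time & Thm.~\ref{thm:proper}\\
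\hline
\end{tabular}
\smallskip
\caption{Earlier and new results; $c$ bounds the multiplicity, and $\delta>0$ is
an absolute constant.}
\label{table:res}
\end{table}

\paragraph{Our Results.}
Table~\ref{table:res} compares the new bounds with the known ones. We strengthen
the NP-hardness of \MLCM{} to hardness of approximation within
$|L|^{1-\varepsilon}$, and within $\Omega(c)$ for multiplicity $c$. This holds on
trees of radius five; our trees are not caterpillars. We then give a
$(c-1)$-approximation for all networks. Since the multiplicity is at most $|L|$,
the exponent of $|L|$ is optimal, and the dependence on $c$ is optimal up to a
constant factor. This answers the first question of~\cite{fp}. It also shows
that dropping the periphery condition makes approximation far harder.

Next, we reduce \UnCut{} to \MLCMP{} on paths, losing only a factor of two in the
ratio. Together with a recent hardness result for \UnCut{}~\cite{openai}, this
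answers the second question in the negative, unless $\mathrm{P}=\mathrm{NP}$.

Finally, we solve \PrMLCMP{} on arbitrary networks by one minimum cut
computation, which answers the third question for the periphery variant.

\section{The \MLCM{} Problem}
We first prove the lower bounds and then present the algorithm that matches them.

\subsection{Hardness of Approximation}

\begin{theorem}\label{thm:hard}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For every $\varepsilon\in(0,1)$, it is NP-hard to approximate \MLCM{}
within $|L|^{1-\varepsilon}$. This holds on trees of radius at most five. It also
holds on plane networks of maximum degree at most eight in which no vertex
crossings occur.
\item There is a constant $\delta>0$ such that, for every fixed integer
$c\ge1/\delta$, it is NP-hard to approximate \MLCM{} within $\delta c$ on trees
of radius at most five with multiplicity at most $c$.
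\end{enumerate}
\end{theorem}

We turn a formula into an instance with \df{heavy} and \df{light} lines. The
formula is satisfiable if and only if there is a layout in which all crossings
are between light lines. Replacing each heavy line by many copies then creates
the gap. Copies also serve as weights in~\cite{bekos,fp}, and the order of two
overlapping pieces of curves, probed by another curve, also encodes a truth value
in~\cite{fulek}. The point of our construction is that, for a satisfiable
formula, the copied lines are not crossed at all.

Call a CNF formula \df{sparse} if every clause has two or three literals on
distinct variables, and every variable occurs exactly three times, not always
with the same sign. We need two known facts.

\begin{lemma}[\cite{dahlhaus,feige}]\label{lem:sat}
(a)~Satisfiability is NP-hard for sparse formulas with a planar variable--clause
incidence graph. (b)~For some $\eta\in(0,1)$, it is NP-hard to distinguish
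satisfiable sparse formulas from those in which every assignment violates at
least an $\eta$-fraction of the clauses.
\end{lemma}
\begin{proof}
Part~(a) is shown in~\cite{dahlhaus}. Feige~\cite{feige} proves the analog
of~(b), with some constant $\eta'$, for formulas with three distinct variables
per clause and exactly five occurrences per variable. Replace the occurrences of
each variable $x$ by new variables $x_1,\dots,x_5$, and add the clauses
$(\neg x_i\vee x_{i+1})$ with indices modulo~5. The new formula is sparse, has
four times as many clauses, and is satisfiable if the old one is. If an
assignment violates $r$ new clauses, then setting $x:=x_1$ for all $x$ violates
at most $5r$ old ones. Hence, $\eta=\eta'/20$ works.
\end{proof}

Let $\varphi$ be a sparse formula with $m$ clauses. We build an instance
$I(\varphi)$ in two versions, a \df{tree version} and, if the incidence graph is
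planar, a \df{plane version}.

\paragraph{Nodes and wires.}
Subdivide every edge of the incidence graph by a \df{relay}. For each clause $C$
with three literals, detach two of its relays from $C$ and attach them to a new
neighbor of $C$, its \df{fork}. The resulting graph $H$ is simple, has at most
$6m$ vertices, and is planar if the incidence graph is. We call its vertices
\df{nodes}. Variables and forks have degree three; relays and clauses have degree
two. Each occurrence of a variable in a clause corresponds to a path in $H$ from
the variable via a relay, and possibly a fork, to the clause. This path is the
\df{chain} of the occurrence.

For every node $X$, the network contains a path $(z_X,u_X,v_X,y_X)$, the
\df{trunk} of $X$. In the tree version, all stations $z_X$ are identified to one
station $z$. In the plane version, they are distinct, and there is an edge
$z_Xz_Y$ for every edge $XY$ of $H$. For every edge $XY$ of $H$ we create a heavy
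line, its \df{wire}. It runs from $v_X$ along the trunk to $z_X$, on to $z_Y$,
and along the trunk of $Y$ to $v_Y$.

At a node $X$, we always look in the direction away from $z_X$. The wires on the
trunk of $X$ pairwise split at $z_X$, so the embedding fixes their order
$h_1<\dots<h_d$ at the \df{entrance} of $X$, which is the port of $z_Xu_X$ at
$z_X$. We choose the embedding such that
\begin{enumerate}[label=(e\arabic*),leftmargin=*]
\item at a variable, the two wires of occurrences with equal sign are
consecutive, and
\item at a fork, the wire to the clause is $h_2$.
\end{enumerate}
In the plane version, take a plane embedding of $H$ and put each trunk into a
suitable angle at $z_X$. In the tree version, $h_1,\dots,h_d$ is, up to reversal,
the order in which the trunks of the neighbors of $X$ follow the trunk of $X$
around $z$. Start with a cyclic order in which each variable is directly followed
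by its relays, those of positive occurrences first. For each fork $F$, with
clause $C$ and relays $R$ and $R'$, insert $C$ directly before $R$ and $F$
directly after $R$. Insert the remaining clauses anywhere. Then~(e1) holds.
Starting from $F$, we meet $R',C,R$ in this order, which gives~(e2).

\paragraph{Signals and anchors.}
For every chain and every edge $XY$ on it, we create a light line, called a
\df{signal}. It runs along the whole wire of $XY$ and continues beyond both ends
as described below. Thus, a wire between a fork and a clause carries two signals,
and every other wire carries one.

Each signal has \df{type} \tL{} or \tR{}. If $h_i$ and $h_{i+1}$ are the wires of
equal sign at a variable, the signal on $h_i$ has type \tR{} and the signal on
$h_{i+1}$ has type \tL{}. On the wire $h_2$ of a fork, the signal of the chain
through $h_1$ has type \tL{} and the signal of the chain through $h_3$ has type
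\tR{}. All other signals have type \tL{}. No signal is affected by two of these
rules, since variables are adjacent only to relays.

In a layout, a node $X$ \df{owns} a signal on its trunk if, at the entrance of
$X$, the signal lies to the left of its wire and has type \tL{}, or to the right
of its wire and has type~\tR{}. At the two ends of a wire we look in opposite
directions. Therefore,
\begin{equation}\label{eq:own}
\text{a signal on the wire of $XY$ is owned by exactly one of $X$ and $Y$,}
\end{equation}
unless, in the plane version, it crosses its wire on the edge $z_Xz_Y$.

The \df{gap} $\gamma(l)$ of a light line $l$ at $X$ is the number of wires to its
left at the entrance of $X$. By~(r1), a signal on $h_i$ has gap $i-1$ or $i$,
depending on its side of $h_i$. An \df{$i$-anchor} is a light line that starts at
a new leaf adjacent to $z_X$ and enters the trunk of $X$. The leaf is placed
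around $z_X$ so that~(r1) forces the anchor to have gap $i$.

\paragraph{Tests and switches.}
A \df{test} at $X$ is an ordered pair $(a,b)$ of light lines on the trunk. It
\df{passes} if $\gamma(a)\le\gamma(b)$. We use three kinds of tests.
\begin{enumerate}[label=(t\arabic*),leftmargin=*]
\item For one signal $s$ on $h_i$: if $s$ has type \tL{}, then $a=s$ and $b$ is a
new $(i-1)$-anchor; otherwise, $a$ is a new $i$-anchor and $b=s$. The test passes
if and only if $X$ owns $s$.
\item $a$ is an \tL{}-signal and $b$ is an \tR{}-signal on the same wire $h_i$.
The test fails only for $\gamma(a)=i$ and $\gamma(b)=i-1$. So it passes if and
only if $X$ owns $a$ or $b$.
\item $a$ is an \tL{}-signal on $h_{i+1}$ and $b$ is an \tR{}-signal on $h_i$.
The test passes if and only if $\gamma(a)=\gamma(b)=i$, that is, $X$ owns both
$a$ and $b$.
\end{enumerate}

A \df{switch} combines a first test $(a,b)$ with a second test $(a',b')$, where
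all wires used by the first test are to the left of all wires used by the second.
Consequently, in every layout,
\begin{equation}\label{eq:sep}
\max\{\gamma(a),\gamma(b)\}\le\min\{\gamma(a'),\gamma(b')\}.
\end{equation}
The switch adds a station $w$ and five leaves; see Fig.~\ref{fig:switch}. At
$y_X$ we attach, from left to right, a leaf for $a$, the station $w$, and a leaf
for $b'$. At $w$ we attach, from left to right, a leaf for $a'$, a leaf $w'$, and
a leaf for $b$. The four light lines follow the whole trunk and end at their
leaves. The switch also adds two heavy lines
\[
g=(u_X,v_X,y_X,w)\qquad\text{and}\qquad f=(y_X,w,w').
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.5cm,y=0.75cm,st/.style={circle,fill,inner sep=1.4pt}]
\node[st,label=above:{$z_X$}] (z) at (0,0) {};
\node[st,label=above:{$u_X$}] (u) at (1,0) {};
\node[st,label=above:{$v_X$}] (v) at (2,0) {};
\node[st,label=above:{$y_X$}] (y) at (3,0) {};
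\node[st,label=above:{$w$}] (w) at (4.2,0) {};
\node[st,label=right:{$w'$}] (x) at (5.2,0) {};
\node[st,label=right:{$a$}] (p1) at (3.6,1) {};
\node[st,label=right:{$b'$}] (p2) at (3.6,-1) {};
\node[st,label=right:{$a'$}] (p3) at (4.9,1) {};
\node[st,label=right:{$b$}] (p4) at (4.9,-1) {};
\draw (z)--(u)--(v)--(y)--(w)--(x) (p1)--(y)--(p2) (p3)--(w)--(p4);
\draw[very thick] (2,-1.6)--(-0.5,-1.6) node[left] {wires};
\draw[very thick] (4.2,-2.1)--(1,-2.1) node[left] {$g$};
\draw[very thick] (3,-1.6)--(5.2,-1.6) node[right] {$f$};
\end{tikzpicture}
\caption{A trunk with one switch; ``left'' is up. The bars show the extent of the
heavy lines. The light lines $a,b,a',b'$ enter at $z_X$ and end at the leaves
that bear their names.}
\label{fig:switch}
\end{figure}

A variable gets one switch, made of~(t3) for its two signals of equal sign
and~(t1) for the third signal. A relay or a clause gets one switch with one test
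per wire, namely~(t2) for a wire with two signals and~(t1) otherwise. A fork gets
two switches, both made of tests~(t1). The first one tests the signal on $h_1$
and the \tL{}-signal on $h_2$. The second one tests the \tR{}-signal on $h_2$ and
the signal on $h_3$. At $y_X$, the first switch is attached to the left of the
second.

Every light line on a trunk belongs to exactly one test there, so all lines are
now fully defined. The trunk of $X$ and its switches form the \df{gadget} of $X$.
The instance $I(\varphi)$ has $O(m)$ stations and lines, and an edge carries at
most five heavy and eight light lines. In the tree version, every station has
distance at most five from $z$. In the plane version, all degrees are at most
eight. Moreover, in that version all lines that pass through a station share an
edge at this station, so there are no vertex crossings.

We call a node \df{content} if each of its switches has a passing test. By the
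choice of the tests, this has the following meaning.
\begin{enumerate}[label=(n\arabic*),leftmargin=*]
\item A variable is content if and only if it owns the signals of all its
positive occurrences or those of all its negative occurrences.
\item A relay or fork is content if and only if, for each chain through it, it
owns at least one of the two signals of this chain on its trunk.
\item A clause is content if and only if it owns at least one signal.
\end{enumerate}

\begin{lemma}\label{lem:switch}
If no heavy line is crossed on an edge of the gadget of $X$, then $X$ is content.
\end{lemma}
\begin{proof}
Within the gadget, a heavy line keeps its order relative to every other line.
Consider a switch. The split at $y_X$ gives $a<g<b'$, and the split at $w$ gives
$a'<f<b$. On the edge $y_Xw$, we have $g<f$ or $f<g$. In the first case $g<b$, so
$a<g<b$ holds on $u_Xv_X$. The wires are present on this edge, and each light
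line has the same wires to its left as at the entrance. Hence,
$\gamma(a)\le\gamma(b)$. In the second case, $a'<g<b'$ holds on $u_Xv_X$, and
$\gamma(a')\le\gamma(b')$ follows in the same way.
\end{proof}

\begin{lemma}\label{lem:sound}
If $I(\varphi)$ has a layout in which $r$ crossings involve a heavy line, then
some assignment violates at most $3r$ clauses of $\varphi$.
\end{lemma}
\begin{proof}
For each of the $r$ crossings, mark the node whose gadget contains it; for a
crossing on an edge $z_Xz_Y$, mark one of $X$ and $Y$. Set a variable to true if
and only if it owns the signals of all its negative occurrences. A node lies on
chains of at most three clauses. It therefore suffices to show that a clause $C$
is satisfied if its chains contain no marked node.

All nodes on these chains are content by Lemma~\ref{lem:switch},
and~\eqref{eq:own} holds for all signals of these chains. By~(n3), $C$ owns the
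last signal of some chain. The preceding node of this chain does not own that
signal, so it owns the previous signal of the chain by~(n2). Continuing in this
way, we find that the variable $x$ of the chain does not own the first signal. If
the occurrence is negative, $x$ is false by definition. If it is positive, $x$ is
true by~(n1). In both cases, $C$ is satisfied.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then $I(\varphi)$ has a layout with at most $336m$
crossings, none of which involves a heavy line.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. On the chain of a true literal, give each signal to
the one of its two nodes that is closer to the clause. On the other chains, give
it to the node closer to the variable. Order each wire and its signals so that
every signal is owned by the node to which it was given, and keep this order
between the two entrances. Together with~(r1), this fixes the orders at all
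entrances and on the edges $z_Xz_Y$. By (n1)--(n3), all nodes are content.

It remains to lay out the gadget of a node $X$. For each switch, we choose a
number $\gamma(g)$ and a list of five lines:
\begin{align*}
\gamma(g)&=\gamma(a), & &(a,g,a',b,b') & &\text{if the first test passes,}\\
\gamma(g)&=\gamma(b'), & &(a,a',b,g,b') & &\text{otherwise.}
\end{align*}
Let $\lambda$ be this list or, for a fork, the list of the first switch followed
by that of the second. We claim that, for the line $g$ of any switch,
\begin{equation}\label{eq:mono}
\gamma(l)\le\gamma(g)\text{ for all $l$ before $g$ in $\lambda$, and }
\gamma(l)\ge\gamma(g)\text{ for all $l$ after $g$.}
\end{equation}
For lines of the same switch, this follows from~\eqref{eq:sep} and the passing
test. Now let $X$ be a fork. In its first switch, the first test uses $h_1$ and
$b'$ is a 1-anchor. So $\gamma(g)\le1$, and all lines of this switch have gap at
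most~2. In its second switch, $a$ is a 2-anchor and the second test uses $h_3$.
So $\gamma(g)\ge2$, and all lines of this switch have gap at least~1. This
proves~\eqref{eq:mono}.

Let $\sigma$ be the order of the wires and the lines of $\lambda$ in which
$h_1<\dots<h_d$, each line $l$ of $\lambda$ has exactly $\gamma(l)$ wires to its
left, and lines with equal gap are ordered as in $\lambda$. We use the following
orders.
\begin{itemize}
\item On $z_Xu_X$, the port at $u_X$ gets $\sigma$ without the lines $g$. All
gaps are the same as at the entrance, so only light lines cross.
\item On $u_Xv_X$, both ports get $\sigma$.
\item On $v_Xy_X$, the port at $v_X$ gets $\sigma$ without the wires, and the
port at $y_X$ gets $\lambda$. By~\eqref{eq:mono}, only light lines cross.
\item On the edge $y_Xw$ of a switch, both ports get $(g,a',f,b)$ if the first
test passes, and $(a',f,b,g)$ otherwise.
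\end{itemize}
Edges to leaves carry one line each. At $u_X$ and $v_X$, all orders are
restrictions of $\sigma$, so~(r2) holds. At $y_X$, each list starts with $a$,
ends with $b'$, and orders $g,a',b$ as on $y_Xw$. At $w$, we have $a'<f<b$.
Hence, (r1) and~(r2) hold everywhere. There are at most $2\binom{8}{2}=56$
crossings in each of the at most $6m$ gadgets.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
Let $I_W(\varphi)$ arise from $I(\varphi)$ by replacing every heavy line with $W$
copies. This instance has $O(mW)$ lines and multiplicity at most $5W+8$. If
$\varphi$ is satisfiable, we draw the copies side by side in the layout of
Lemma~\ref{lem:complete} and get $\OPT\le336m$.

Conversely, take a layout of $I_W(\varphi)$ with $K$ crossings. For each heavy
line, keep only a copy with the fewest crossings. This gives a layout of
$I(\varphi)$. Each crossing involves two lines, so the kept copies are involved
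in at most $2K/W$ crossings in total. By Lemma~\ref{lem:sound}, some assignment
violates at most $6K/W$ clauses. Thus, if every assignment violates at least
$r_0$ clauses, then $\OPT\ge r_0W/6$.

For~(a), we use Lemma~\ref{lem:sat}(a) with either version of the construction.
Fix an integer $q$ with $\varepsilon(q+1)>2$ and let $W=m^q$. The bounds for
unsatisfiable and satisfiable formulas differ by a factor of at least
$m^{q-1}/2016$. Since $|L|=O(m^{q+1})$ and $(q+1)(1-\varepsilon)<q-1$, this
factor exceeds $|L|^{1-\varepsilon}$ for all large $m$.

For~(b), we use Lemma~\ref{lem:sat}(b) with the tree version. Let
$\delta=\eta/30000$ and $W=\lfloor(c-8)/5\rfloor$. The multiplicity is at most
$c$, and $c\ge1/\delta$ implies $W\ge c/10$. With $r_0=\eta m$, the two bounds
differ by a factor of at least $\eta W/2016>\delta c$.
\end{proof}

\subsection{A Matching Approximation Algorithm}\label{sec:approx}

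\begin{theorem}\label{thm:approx}
For an instance of \MLCM{} with multiplicity $c$, a layout with at most $(c-1)U$
crossings can be computed in polynomial time. In particular, \MLCM{} can be
approximated within $c-1\le|L|-1$.
\end{theorem}

The case $U=0$ is the result of Fink and Pupyrev~\cite{fp} on crossing-free
layouts; our proof does not rely on it. We \df{process} the edges one at a time,
in any order, and fix the orders at both ports of the current edge. To compare
two lines, we follow them until they split or reach a processed edge. This scheme
is known from \MLCMPA{}~\cite{groeneveld,pupyrev}. The new difficulty is that a
line may end first, so the comparisons yield only partial orders.

Let $e=uv$ be the current edge, viewed from $u$ to $v$. For $l\in L_e$ we define
a word $\omega_v(l)$ of positive integers by following $l$ from $e$ through $v$.
Whenever $l$ passes through a station, we append the rank, counted from the left,
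of the edge on which it leaves. If this edge is already processed, we also append
the rank of $l$ at the port through which it enters the edge, and stop. We also
stop if $l$ ends. The word $\omega_u(l)$ is obtained by following $l$ through
$u$. Here we count all ranks from the right, since we travel against the viewing
direction.

We write $l\prec_v l'$ if $\omega_v(l)$ and $\omega_v(l')$ have different letters
at some position and the first such letter is smaller in $\omega_v(l)$. This is a
strict partial order, in which two lines are incomparable if and only if one word
is a prefix of the other. We define $\prec_u$ in the same way from $\omega_u$. A
\df{conflict} at $e$ is a pair of lines with $l\prec_u l'$ and $l'\prec_v l$.

\begin{lemma}\label{lem:process}
Suppose that, whenever an edge $uv$ is processed, its ports at $u$ and $v$ get
linear extensions of $\prec_u$ and $\prec_v$, respectively. Then the result is a
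layout, and the total number of conflicts over all steps is $U$.
\end{lemma}
\begin{proof}
The words of two lines that split at an end of the current edge differ in their
first letter, so~(r1) holds. If two lines pass together from one edge to another,
then their words differ in the second letter when the later of the two edges is
processed. So~(r2) holds.

For the count, fix two lines and a common subpath $P$. A \emph{piece} is a
maximal subpath of $P$ that consists of unprocessed edges. An end of a piece
prescribes an order of the two lines if they split there, or if they continue
together on a processed edge; in the latter case, it is the order at the adjacent
port of that edge. Call a piece \emph{twisted} if its ends prescribe opposite
orders. For an edge $e=uv$ of a piece, $\prec_u$ and $\prec_v$ order the two
lines exactly as the two ends of the piece prescribe. Hence, the lines are in
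conflict at $e$ if and only if the piece is twisted.

Processing $e$ replaces the piece by at most two pieces. Neither of them is
twisted, because the new port orders extend $\prec_u$ and $\prec_v$. Initially,
$P$ is the only piece. So $P$ causes exactly one conflict if it is an unavoidable
crossing, and none otherwise.
\end{proof}

\begin{lemma}\label{lem:edge}
If there are $k$ conflicts at $e=uv$, then we can find, in polynomial time,
linear extensions of $\prec_u$ and $\prec_v$ that disagree on at most
$k(|L_e|-1)$ pairs.
\end{lemma}
\begin{proof}
Both relations are interval orders. Indeed, $l\prec_v l'$ holds if and only if
$\omega_v(l)$ followed by the letter $\infty$ is lexicographically smaller than
$\omega_v(l')$ followed by the letter~$0$.

Let $S\subseteq L_e$ be nonempty and free of conflicts. We claim that some line
is minimal in $S$ for both orders. Choose $p\in S$ with lexicographically
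smallest $\omega_u(p)\infty$. Then $p$ is $\prec_u$-minimal in $S$, and
$p\prec_u l$ holds for every $l\in S$ that is not $\prec_u$-minimal. Choose
$q\in S$ in the same way for $\prec_v$. If $p$ is not $\prec_v$-minimal, then
$q\prec_v p$. If $q$ is not $\prec_u$-minimal, then $p\prec_u q$. Both together
would be a conflict, so $p$ or $q$ proves the claim.

Now remove one line of each conflict from $L_e$. By repeatedly extracting a
common minimal line, we obtain an order of the remaining lines that extends both
$\prec_u$ and $\prec_v$. We reinsert the removed lines one by one, separately at
the two ports. Each goes directly after the last of its predecessors that are
already present, or to the front if there is none. By transitivity, all its
present successors come later, so we get linear extensions. They disagree only on
pairs that contain one of the at most $k$ removed lines.
\end{proof}

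\begin{proof}[of Theorem~\ref{thm:approx}]
Process every edge with Lemma~\ref{lem:edge}. By Lemma~\ref{lem:process}, the
result is a layout with at most $(c-1)U\le(c-1)\OPT$ crossings. Since the lines
are simple paths, all words have length $O(|V|)$, and the running time is
polynomial.
\end{proof}

\section{The \MLCMP{} Problem}
Given a side assignment, an end of a common subpath also prescribes an order if
one of the two lines ends there. The only exception is that both end there with
the same label. We call a common subpath \df{forced} if its ends prescribe
opposite orders in this wider sense. The next lemma is known from the work on
\MLCMPA{}~\cite{asquith,noellenburg,pupyrev}; we include a short proof.

\begin{lemma}\label{lem:sides}
In every layout that respects a given side assignment, each forced common subpath
contains a crossing of its two lines. A respecting layout whose number of
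crossings equals the number of forced common subpaths can be found in polynomial
time.
\end{lemma}
\begin{proof}
The first statement follows from~(r2). For the second, we modify the words of
Section~\ref{sec:approx}. If $\omega_v(l)$ stops because $l$ ends, we append $0$
for the label left and $\infty$ for the label right. In $\omega_u(l)$, the roles
of the labels are exchanged. Linear extensions then respect the assignment, and
the proof of Lemma~\ref{lem:process} shows that the number of conflicts equals
the number of forced common subpaths. Now no word is a proper prefix of another.
We sort the port at $u$ by $\omega_u$, then by $\omega_v$, and the port at $v$ by
$\omega_v$, then by $\omega_u$. Remaining ties are broken by a fixed numbering of
the lines. The two orders disagree exactly on the conflicts.
\end{proof}

In \UnCut{}, the vertices of a simple graph have to be colored with two colors so
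that as few edges as possible are \df{uncut}, that is, have ends of equal color.
Our reduction uses a bundle of long lines to keep every other line on one side,
an idea that goes back to the NP-hardness proof of Bekos et~al.~\cite{bekos}.

\begin{theorem}\label{thm:uncut}
Let $\rho$ be nondecreasing. If \MLCMP{} on paths can be approximated within
$\rho(|L|)$ in polynomial time, then \UnCut{} on graphs with $n$ vertices can be
approximated within $2\rho(n^5)$ in polynomial time.
\end{theorem}
\begin{proof}
Consider a graph with vertices $1,\dots,n$, with $m$ edges, and with optimum $t$.
Bipartite graphs are easy, so let $t\ge1$. The network is a horizontal path with
stations $0,\dots,6n+1$. We write lines as intervals and call the two sides top
and bottom. We take $W=m^2$ copies of each of the heavy lines
\[
T=[0,6n+1],\quad A_i=[6i-5,6i-2],\quad B_i=[6i-3,6i]\qquad(1\le i\le n),
\]
and one light line $l_{ij}=[6i-1,6j-4]$ for every edge $ij$ with $i<j$. Thus,
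$|L|\le n^5$.

Call a line \emph{straight} if both its terminals are assigned to the top or both
to the bottom. If one interval lies in the interior of another, their common
subpath is forced if and only if the inner line is not straight. If two straight
lines $[p,q]$ and $[p',q']$ \emph{interleave}, that is, $p<p'<q<q'$, their common
subpath is forced if and only if they are on the same side. The interleaving
pairs that contain a heavy line are $(A_i,B_i)$, $(B_i,l_{ij})$, and
$(l_{ij},A_j)$. In all other pairs with a heavy line, the intervals are equal or
disjoint, or one lies in the interior of the other.

Take an optimal coloring with the colors top and bottom, and make all lines
straight. Put the copies of $A_i$ and the lines $l_{ij}$ with $j>i$ on the side
given by the color of $i$. Put the copies of $B_i$ on the opposite side and those
of $T$ on top. By Lemma~\ref{lem:sides}, we get $W$ crossings for each uncut edge
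and at most one for each pair of light lines. Hence, $\OPT\le Wt+m^2\le2Wt$.

Conversely, take a layout with $K$ crossings and a side assignment that it
respects. Keep one copy of each heavy line. Among the remaining lines, let
$\alpha$ be the number of crossings between a heavy and a light line, and let
$\beta$ be the number of crossings between two heavy lines. If the copies are
chosen independently and uniformly, a crossing of the first kind survives with
probability $1/W$, and one of the second kind with probability at most $1/W^2$.
Since $m\le W$, the expectation of $\alpha+m\beta$ is at most $K/W$. The method
of conditional expectations finds a choice with $\alpha+m\beta\le K/W$ in
polynomial time.

Color vertex $i$ with the side of the kept copy of $A_i$ at station $6i-5$. We
claim that at most $\alpha+m\beta$ edges are uncut. This is trivial if
$\beta\ge1$. If $\beta=0$ and $l_{ij}$ crosses no kept heavy line, then
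$A_i,B_i,l_{ij},A_j$ do not cross $T$ and are therefore straight. Their sides
alternate, so the edge $ij$ is cut. This proves the claim. For
$K\le\rho(|L|)\OPT$, at most $K/W\le2\rho(n^5)\,t$ edges are uncut.
\end{proof}

Thus, a ratio of $o(\sqrt{\log|L|})$ for \MLCMP{}, even on paths, would improve
on the $O(\sqrt{\log n})$-approximation for \UnCut{}~\cite{agarwal}. A recent
preprint~\cite{openai} shows that, for every constant $C>1$, approximating
\UnCut{} within $C$ is NP-hard on simple unweighted graphs. We use that result
only for the following consequence.

\begin{corollary}
It is NP-hard to approximate \MLCMP{} within any constant factor, even if the
network is a path.
\end{corollary}

\section{The \PrMLCMP{} Problem}
Fink and Pupyrev~\cite{fp} describe the crossings of each pair of lines by a
formula in the sides of the terminals. For proper instances with consistent line
directions, they minimize the number of violated formulas by a flow computation.
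We follow their case distinction, but name each side as seen when traveling
towards the terminal. With these names, no pair of lines asks for two labels to
differ, and the assumption on directions is no longer needed.

\begin{theorem}\label{thm:proper}
\PrMLCMP{} can be solved in polynomial time on every network.
\end{theorem}
\begin{proof}
We build a directed multigraph $D$ with a source $s$, a sink $t$, and one vertex
for each of the $2|L|$ terminals. Side assignments correspond to $s$-$t$ cuts,
where the terminals with label left are on the side of $s$. The value of a cut is
the number of arcs from the side of $s$ to the side of $t$.

Let $P$ be a common subpath of lines $l$ and $l'$. Since neither line is
contained in the other, each of them has at most one terminal at the ends of $P$.
Up to exchanging $l$ and $l'$, there are four cases.
\begin{enumerate}[label=(p\arabic*),leftmargin=*]
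\item There is no such terminal. Then $P$ is forced if and only if it is an
unavoidable crossing. We add no arc.
\item There is only a terminal $\tau$ of $l$. The lines split at the other end.
Look towards $\tau$. If the split prescribes $l<l'$, then $P$ is forced exactly
if $\tau$ has label right, and we add the arc $(s,\tau)$. Otherwise, $P$ is
forced exactly if $\tau$ has label left, and we add $(\tau,t)$.
\item There are terminals $\tau$ of $l$ and $\tau'$ of $l'$ at opposite ends.
Look towards $\tau$. The label left at $\tau$ prescribes $l<l'$. The label left
at $\tau'$ puts $l'$ to the left of $l$ in the opposite viewing direction, so it
also prescribes $l<l'$. Hence, $P$ is forced exactly if the two labels differ. We
add $(\tau,\tau')$ and $(\tau',\tau)$.
\item There are terminals $\tau$ of $l$ and $\tau'$ of $l'$ at the same end. The
lines split at the other end. Looking towards the terminals, we may assume that
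the split prescribes $l<l'$. Then $P$ is forced exactly if $\tau'$ has label left
and $\tau$ has label right. We add $(\tau',\tau)$.
\end{enumerate}
For every side assignment, the number of forced common subpaths is $U$ plus the
value of the corresponding cut in $D$. By Lemma~\ref{lem:sides}, a minimum cut
therefore yields an optimal layout.
\end{proof}

\section{Conclusion and Open Problems}
Unless $\mathrm{P}=\mathrm{NP}$, the best ratio achievable for \MLCM{} in
polynomial time is $\Theta(c)$ for multiplicity $c$, and it lies between
$|L|^{1-\varepsilon}$ and $|L|-1$ in terms of the number of lines. With the
periphery condition, constant ratios remain out of reach, but proper instances
can be solved exactly. We leave the following questions open.
\begin{enumerate}
\item How well can \MLCM{} be approximated on caterpillars, or on trees of
bounded degree? Our trees have a station of high degree with many deep branches.
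\item Is \PrMLCM{} NP-hard? In our reduction, every wire is contained in a signal.
\item Is \MLCM{} fixed-parameter tractable in the number of crossings?
\end{enumerate}

\end{document}
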